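# Core Deformation Requires Modulated Superfluidity in Polarized Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical solutions of the Bogoliubov–de Gennes equations for a polarized unitary Fermi gas in an elongated trap include metastable states whose superfluid core is shorter than the local density approximation (LDA) predicts. Some contain a Fulde–Ferrell–Larkin–Ovchinnikov-like region and others do not. We prove that in a large cloud the modulation cannot be absent. We treat all self-consistent solutions at low nonzero temperature that have a gapped center and a confined gap bounded, with its gradient, on the Fermi scale. Their departure from the LDA is bounded by the mean-square gradient of the gap plus a term of order $(\alpha/N)^{1/3}$, with a constant independent of the atom number $N$ and the aspect ratio $\alpha$. A core shortened by a finite fraction therefore comes with modulation over a finite fraction of the cloud, and shortened cores with normal ends do not exist at large $N/\alpha$. We also obtain a sum rule for the axial density that holds whatever fills the ends.

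---

Two species of fermions pair most easily when their Fermi surfaces coincide. A growing mismatch destroys the superfluid at the Chandrasekhar–Clogston limit [1], unless the pairs adapt by acquiring a center-of-mass momentum, as in the Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state [2]. In ultracold gases the mismatch can be set at will, but the competing phases must share a trap. The local density approximation (LDA) then predicts a superfluid core bounded by an equipotential surface. Experiments at MIT and in Paris agreed with this picture [3], whereas the Rice experiments found a much shorter core [4].

In this paper, we ask which deformed states the Bogoliubov–de Gennes (BdG) theory can support. Baksmaty, Lu, Bolech and Pu [5,6] found numerically an LDA-like solution and two families with a shortened core. In one family (P-N) the ends of the cloud are normal, and in the other (P-SF) they contain an FFLO-like phase. The end of the core became pinned as the atom number grew. They favored P-SF because of its lower energy, but the measured profiles could not distinguish the two. Pei, Dukelsky and Nazarewicz found related families with density functionals [7]. Diederix and Stoof found no strongly deformed metastable state among several trial profiles and left the question open [8]. The Rice deformation was later traced to a jump in the chemical potentials [9], which does not settle whether such states exist when those potentials are uniform.

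The difficulty is that metastable states do not minimize the free energy globally, so energy comparisons cannot exclude them. Gradient expansions [10] fail at sharp interfaces and in modulated regions, while membrane models [11] assume the structure of the solution. The closest rigorous result we know for general BdG solutions concerns the vicinity of the critical temperature [12]. We use mechanical equilibrium instead. Hydrostatic arguments are familiar within the LDA [11,13], and virtual displacements are a standard tool for non-minimizing phase-field solutions [14]. The new ingredients here are a controlled hydrostatic equation for arbitrary zero-range BdG textures, and a displacement that keeps its error uniform in the aspect ratio.

We consider $N$ atoms in the trap $V=(\omega_\perp^2x_\perp^2+\omega_z^2z^2)/2$, with $\alpha=\omega_\perp/\omega_z\ge1$. We set $\hbar=m=k_B=1$ and take $(\mu_\uparrow+\mu_\downarrow)/2$ as the unit of energy. The field $h=(\mu_\uparrow-\mu_\downarrow)/2>0$ and the temperature $T>0$ are fixed. The small parameter is $\epsilon=\omega_\perp\le1$, which is of order $(\alpha/N)^{1/3}$. With $\mu(\mathbf x)=1-V$, $\xi=-\nabla^2/2-\mu(\mathbf x)$ and $\hat\Delta=\Delta\tau_++\Delta^*\tau_-$, the Nambu Green's function is

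$$G=(\zeta-\xi\tau_3-\hat\Delta)^{-1},\qquad \zeta=h+i\omega, \tag{1}$$

where $\omega$ is a fermionic Matsubara frequency. A subscript $N$ denotes the same quantity at $\Delta=0$. The zero-range gap equation at unitarity [15], written as a frequency sum with $\int_k=\int d^3k/(2\pi)^3$, is

$$\lim_{\Lambda\to\infty}\Big[T\!\sum_{|\omega|<\Lambda}\!G_{12}(\mathbf x,\mathbf x)+\frac{\Delta(\mathbf x)}{U_\Lambda}\Big]=0,\qquad
\frac1{U_\Lambda}=\int_k\Big[T\!\sum_{|\omega|<\Lambda}\frac1{\omega^2+k^4/4}+\frac{1-\tanh(k^2/4T)}{k^2}\Big]. \tag{2}$$

As in Ref. [5], there is no Hartree term. A finite scattering length would only add a constant to $1/U_\Lambda$.

We study solutions that have bounded continuous second derivatives and obey

$$|\Delta|+|\nabla\Delta|\le C_0\,w,\qquad w=(1+V)^{-4}, \tag{3}$$

with $C_0$ fixed. This assumption says that the gap is confined, is at most of the order of the Fermi energy, and has no structure much finer than the Fermi wavelength. It admits sharp interfaces, vortices and FFLO patterns. No symmetry or stability is assumed.

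Introduce scaled coordinates $\mathbf u=\epsilon\mathbf x_\perp$, $t=\epsilon z/\alpha$ and $v=u^2/2$, so that $V=v+t^2/2$. Write $\langle F\rangle=\int F\,d^2u\,dt$, and define

$$M=\langle(1+V)|\nabla\Delta|^2\rangle,\qquad \mathcal E=M+\epsilon , \tag{4}$$

where $\nabla$ is always the unscaled gradient. An FFLO phase filling a finite part of the cloud has $M$ of order one. A phase-separated profile with an interface a few interparticle spacings thick has $M=O(\epsilon)$.

Let $p(\mu,s)$ be the pressure of the uniform gas with $|\Delta|^2=s$, measured from that of the normal gas. Then $p(\mu,0)=0$ and

$$\partial_sp=\int_k\Big[K(E)-\frac1{k^2}\Big],\qquad K(E)=\frac{1-n_F(E-h)-n_F(E+h)}{2E}>0, \tag{5}$$

where $E^2=(k^2/2-\mu)^2+s$ and $n_F$ is the Fermi function. The excess density is $n=\partial_\mu p$. An integration by parts gives

$$\partial_sn=\int_k\frac{K(E)}{k^2}>0 . \tag{6}$$

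The LDA selects a maximizer $s_{\rm eq}(\mu)$ of $p$, with values $p_{\rm eq}$ and $n_{\rm eq}=dp_{\rm eq}/d\mu$. By Eq. (6), $s_{\rm eq}$ is nondecreasing in $\mu$. It vanishes below a threshold $\mu_c$, and we call its limit from above $s_c$. The LDA core is the region $\mu(\mathbf x)>\mu_c$. The pressure and density deficits of a solution are

$$d=p_{\rm eq}(\mu)-p(\mu,|\Delta|^2)\ge0,\qquad \nu=n_{\rm eq}(\mu)-n(\mu,|\Delta|^2), \tag{7}$$

evaluated at $\mu=\mu(\mathbf x)$. We use one property of the uniform gas:

**(U)** There is an $E_*>0$ such that $K(E)$ decreases for $E\ge E_*$, and $s_c>E_*^2$.

We show below that (U) holds at unitarity whenever $T/h$ is below a universal constant, with $E_*$ slightly larger than $h$. A region with $|\Delta|\ge E_*$ is then simply a gapped superfluid.

Assume (U), and let $\Delta$ solve Eq. (2), obey Eq. (3), and satisfy $|\Delta|\ge E_*$ in some fixed central region $V\le V_0$. Throughout, $c$ and $C$ are positive constants independent of $\epsilon$, $\alpha$ and the solution. Our analysis shows that:

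**(i)** The departure from the LDA is controlled by the modulation,

$$\langle d\rangle\le C\,(M+\epsilon). \tag{8}$$

If $M$ and $\epsilon$ tend to zero, then $|\Delta|$ and the coarse-grained spin densities tend to their LDA profiles, however $\alpha$ varies.

**(ii)** Call the core shortened by a fraction $\delta$ if $|\Delta|^2\le s_c/2$ in the part of the LDA core with $|z|>(1-\delta)z_{\rm LDA}$, where $z_{\rm LDA}$ is its half-length. Then

$$M\ge c\,\delta^3-\epsilon . \tag{9}$$

At fixed $\delta$ and small $\epsilon$, the gap must vary on the Fermi scale in a finite fraction of the cloud. A P-N solution, for which $M=O(\epsilon)$, has $\delta=O[(\alpha/N)^{1/9}]$.

**(iii)** If only a fixed slab around $z=0$ is unmodulated, the moment $\int|z|(\rho_\uparrow+\rho_\downarrow)\,d^3x$ still takes its LDA value to leading order, whatever the texture in the ends.

The proof begins with an exact force balance. For a smooth vector field $\mathbf X$ of compact support, let $A=\mathbf X\cdot\nabla+\frac12\nabla\cdot\mathbf X$. Since $\Delta G_N$ is Hilbert–Schmidt, the determinant $\det(1-G_{N,11}\Delta G_{N,22}\Delta^*)$ exists. It is unchanged when $\xi$ and $\Delta$ are both conjugated by the unitary group generated by $A$. Its logarithmic derivative therefore gives

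$${\rm Tr}\,(G-G_N)\tau_3[\xi,A]+{\rm Tr}\,G[\hat\Delta,A]=0,$$

with traces taken over the diagonal Nambu blocks. The commutators are

$$[\xi,A]=-\tfrac12\partial_i(\partial_iX_j+\partial_jX_i)\partial_j-\tfrac14\nabla^2\nabla\!\cdot\!\mathbf X-\mathbf X\!\cdot\!\nabla V,\qquad[\hat\Delta,A]=-\mathbf X\!\cdot\!\nabla\hat\Delta .$$

We sum over frequencies. By Eq. (2), the second trace becomes $\int\mathbf X\cdot\nabla|\Delta|^2/U_\Lambda$ up to a term that vanishes as $\Lambda\to\infty$. Integrating it by parts yields

$$\langle\Pi_{ij}\,\partial_iX_j\rangle=\big\langle\tilde\rho\,\big(\mathbf X\cdot\nabla V+\tfrac14\nabla^2\nabla\!\cdot\!\mathbf X\big)\big\rangle . \tag{10}$$

Here $\tilde\rho=T\sum_\omega{\rm tr}\,\tau_3(G-G_N)(\mathbf x,\mathbf x)$ is the exact density in excess of the ideal gas in the same trap. The excess stress is the symmetric part of

$$\Pi_{ij}=\lim_{\Lambda\to\infty}\Big[T\!\sum_{|\omega|<\Lambda}\partial_i\partial_j'\,{\rm tr}\,\tau_3(G-G_N)(\mathbf x,\mathbf x')\big|_{\mathbf x'=\mathbf x}-\delta_{ij}\frac{|\Delta|^2}{U_\Lambda}\Big]. \tag{11}$$

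We next compare these quantities with those of the uniform gas at the local values of $\mu$ and $\Delta$. We claim that, if $|\varphi|+|\nabla\varphi|/\epsilon\le C(1+V)$,

$$\langle\varphi\,(\Pi_{ij}-p\,\delta_{ij})\rangle=O(\mathcal E),\qquad\langle\varphi\,(\tilde\rho-n)\rangle=O(\mathcal E), \tag{12}$$

and likewise for the spin density. Let $R=\Delta\,\partial_sp(\mu(\mathbf x),|\Delta|^2)$ be the residual of the local gap equation. We also claim that

$$\langle\varphi R\rangle=O(\mathcal E) \tag{13}$$

for bounded $\varphi$ supported in $V\le C$ with $|\nabla\varphi|\le C(|\nabla\Delta|+\epsilon)$. We may take $\epsilon$ small, since Eq. (8) is otherwise trivial.

Fix $\mathbf x$. The Green's function of the uniform gas with parameters $\mu(\mathbf x)$ and $\Delta(\mathbf x)$ is

$$g(\mathbf y)=\frac{\zeta+\hat\Delta}{2\Omega}(Y_--Y_+)-\frac{\tau_3}2(Y_++Y_-),\qquad Y_\pm=\frac{e^{-\kappa_\pm y}}{2\pi y}, \tag{14}$$

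with $\Omega^2=\zeta^2-s$, $\kappa_\pm^2=-2(\mu\pm\Omega)$ and ${\rm Re}\,\kappa_\pm>0$. We have $|\omega|\le|{\rm Im}\,\Omega|\le|\Omega|\le C|\omega|$ and $\mu\le1$. Hence ${\rm Re}\,\kappa_\pm\ge c|\kappa_\pm|\ge c'|\omega|^{1/2}$. For $j=0,1$ and $l\le2$ derivatives $\partial$ with respect to the parameters $\mu$, ${\rm Re}\,\Delta$ and ${\rm Im}\,\Delta$, it follows that

$$|\partial^{\,l}\nabla^jg|\le C|\omega|^{-l}y^{-1-j}e^{-\kappa y},\qquad\kappa=c|\omega|^{1/2}. \tag{15}$$

In particular, $g-g_N$, which includes the off-diagonal part of $g$, carries an extra factor $|\Delta(\mathbf x)|/|\omega|$. The $1/y$ singularity also cancels in $g-g_N$, so the subtracted integrals below converge absolutely.

Replacing $G$ by $g$ in Eq. (11) gives exactly $p\,\delta_{ij}$. Indeed, integration by parts in momentum space gives

$$\int_kk_ik_j\,{\rm tr}\,\tau_3(g-g_N)=\delta_{ij}\int_k\ln\frac{E^2-\zeta^2}{(k^2/2-\mu)^2-\zeta^2},$$

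and the frequency sum of the last integral, less $s/U_\Lambda$, is $p$. The same replacement turns $\tilde\rho$ into $n$, and Eq. (2) gives $R=T\sum_\omega[G_{12}(\mathbf x,\mathbf x)-g_{12}(0)]$.

The errors follow from the exact resolvent identity

$$G=g+gWg+gWGWg,\qquad\|G\|\le1/|\omega|, \tag{16}$$

and its normal counterpart. Here $W=W_V+W_\Delta$, with $W_V=\tau_3D_yV$, $W_\Delta=D_y\hat\Delta$ and $D_yF=F(\mathbf x+\mathbf y)-F(\mathbf x)$. We show that each frequency contributes $O(\mathcal E|\omega|^{-3/2})$ to the stress error, which is summable. Shifting the weight $1+V$ by $\mathbf y$ costs at most a factor $2(1+y)^2$. Such powers are absorbed by the exponentials, because $|\omega|\ge\pi T$.

The first-order term is $\int d^3y\,{\rm tr}\,\tau_3\,\partial_ig\,W\,\partial_jg$. Since $g$ is even in $\mathbf y$, only the even part of $W$ contributes. The even part of $W_V$ is at most $\epsilon^2y^2/2$, so after the normal subtraction it gives $O(\epsilon^2w|\omega|^{-3/2})$.

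Every term with $W_\Delta$ contains an off-diagonal element of $g$. It has the form $\int d^3y\,\beta(\mathbf x,\mathbf y)(D_y+D_{-y})\Delta$, or the same with $\Delta^*$, where

$$|\beta|\le Cw\,\beta_0,\qquad|\nabla_x\beta|\le C\big(|\nabla\Delta|+\epsilon w\sqrt{1+V}\big)\beta_0,\qquad\beta_0=\frac{e^{-2\kappa y}}{|\omega|\,y^4}.$$

A shift of the integration variable $\mathbf x$ gives

$$\langle\varphi\beta\,(D_y+D_{-y})\Delta\rangle=-\langle D_y(\varphi\beta)\,D_y\Delta\rangle . \tag{17}$$

Write each difference on the right as a line integral of a gradient and apply the Cauchy–Schwarz inequality. The result is at most $C\mathcal Ey^2\beta_0$, up to powers of $1+y$. Its integral over $\mathbf y$ is $O(\mathcal E|\omega|^{-3/2})$.

For the last term of Eq. (16), let $a_\Delta=\|W_\Delta\nabla g\|$ and $a_V=\|W_V\nabla g\|$ be $L^2$ norms in $\mathbf y$. They are finite because $W$ vanishes at $y=0$. Equations (3) and (15), with $|\nabla V|\le\epsilon\sqrt{2V}$, give

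$$\langle(1+V)a_\Delta^2\rangle\le\frac{CM}\kappa,\qquad a_\Delta\le\frac{Cw}{\sqrt\kappa},\qquad a_V\le\frac{C\epsilon\sqrt{1+V}}{\sqrt\kappa}. \tag{18}$$

The terms containing $W_\Delta$ are bounded by $C(a_\Delta^2+a_\Delta a_V)/|\omega|$, and so have the required size.

From the term with two factors $W_V$ we subtract its normal counterpart. Replacing a factor $g$ by $g-g_N$ gains $w/|\omega|$. Replacing $G$ by $G-G_N=G\hat\Delta G_N$ gains the same factor, because $\|wG_Nw^{-1}\|\le C/|\omega|$. This last bound is a Combes–Thomas estimate [16]. Conjugation by $w$ changes $\xi$ by $O(\epsilon)\nabla+O(\epsilon^2)$, and $\|\nabla G_N\|\le C|\omega|^{-1/2}$, so the Neumann series converges for small $\epsilon$. The subtracted term is thus $O[\epsilon^2(1+V)w|\omega|^{-5/2}]$. Since $\langle(1+V)^2w\rangle$ is finite, the stress estimate is proved.

For the densities, $g$ replaces $\nabla g$ and every integrand gains a factor $y^2$. For $R$ there is no normal subtraction and no guaranteed off-diagonal factor. The gain of $y^2$ supplies the missing $1/|\omega|$, however, and the bounded support of $\varphi$ makes the weight $w$ unnecessary. This proves Eqs. (12) and (13).

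The same estimates justify the limits taken earlier. With bounded second derivatives of $\Delta$, they show that Eq. (2) converges locally uniformly. By dominated convergence at fixed $\epsilon$ and $\alpha$, they extend Eq. (10) to the linearly growing fields used below. They also show that displacements $y>\epsilon^{-1/2}$ contribute only $O(\epsilon)$. In Eqs. (12) and (13), $M$ may therefore be restricted to within that distance of the support of $\varphi$.

We now choose the displacement. The LDA profile satisfies $\langle p_{\rm eq}\nabla\cdot\mathbf X\rangle=\langle n_{\rm eq}\mathbf X\cdot\nabla V\rangle$ identically. Subtracting Eq. (10) and using Eq. (12), we obtain

$$\langle d\;\nabla\!\cdot\!\mathbf X\rangle=\langle\nu\,\mathbf X\cdot\nabla V\rangle+O(\mathcal E). \tag{19}$$

A general displacement on the scale of the cloud has a shear $\nabla_\perp X_z$ of order $\alpha$, which would multiply the error. We avoid this by keeping the cross sections planar:

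$$X_z=\frac\alpha\epsilon f(t),\qquad\mathbf X_\perp=\frac{\psi(v,t)}{\epsilon}\frac{\mathbf u}{u^2}. \tag{20}$$

Then $\nabla\cdot\mathbf X=f'+\partial_v\psi$ and $\mathbf X\cdot\nabla V=tf+\psi$, and no derivative of $\mathbf X$ grows with $\alpha$.

Put $\lambda_0=1-\mu_c$ and $\lambda=\mu(\mathbf x)-\mu_c=\lambda_0-V$. Outside the LDA core, Eq. (6) gives $\nu\le0$. If $\lambda_0\le0$, the choice $\mathbf X=-\mathbf x$ therefore proves Eq. (8) at once.

Otherwise, fix $b$ with $8b^2\le\min(V_0,\lambda_0)$ and take three smooth cutoffs with values in $[0,1]$:

- $\chi_1(t)$ vanishes for $|t|\le b$ and equals 1 for $|t|\ge2b$.
- $\chi_2(t)$ equals 1 for $|t|\le2b$ and vanishes for $|t|\ge3b$.
- $\chi_3(v)$ vanishes for $v\le b^2/2$ and equals 1 for $v\ge b^2$.

For a constant $B>0$, set

$$f=\chi_1\frac{\lambda_0-t^2/2}{t},\qquad\psi=-\chi_1v+B\chi_2\chi_3\lambda . \tag{21}$$

This field is smooth, and $\partial_iX_j$ and $\mathbf X\cdot\nabla V$ satisfy the conditions of Eq. (12). We find $\mathbf X\cdot\nabla V=\gamma\lambda$, with $\gamma=\chi_1+B\chi_2\chi_3\ge0$, and

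$$\nabla\!\cdot\!\mathbf X=\chi_1'\frac{\lambda_0-t^2/2}t-\chi_1\Big(\frac{\lambda_0}{t^2}+\frac32\Big)-B\chi_2\chi_3+B\chi_2\chi_3'\lambda . \tag{22}$$

Let $Z$ be the cylinder $|t|\le3b$, $v\le b^2$, which lies in the gapped center. The last term of Eq. (22) is supported in $Z$, and the first is bounded and supported in $b\le|t|\le2b$. For a sufficiently large fixed $B$ we thus have $\nabla\cdot\mathbf X\le-1$ everywhere outside $Z$. Equation (19) becomes

$$\langle d\rangle\le C\langle d\rangle_Z-\langle\gamma\lambda\nu\rangle+C\mathcal E . \tag{23}$$

The local gap equation controls the first two terms on the right. By (U), $\partial_s^2p<0$ for $s\ge E_*^2$. For $\mu\ge\mu_c$, the maximum at $s_{\rm eq}\ge s_c$ is then nondegenerate and depends smoothly on $\mu$. In the gapped center, strict concavity gives $d\le C|R|^2$. Apply Eq. (13) with $\varphi$ equal to $R^*$ times a cutoff that is 1 on $Z$ and is supported in $V\le7b^2$. This gives $\langle d\rangle_Z\le C\mathcal E$.

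For the second term, we already know that $\lambda\nu\ge0$ outside the LDA core. Inside it, $\nu\ge0$ whenever $s\le s_c$, by Eq. (6). Let $\chi_4(s)$ rise smoothly from 0 at $s=E_*^2$ to 1 at $s=s_c$. Then $\nu\ge\chi_4\nu$ throughout the core.

For $s\ge E_*^2$, the ratio $J=\nu/\partial_sp$ is a smooth function of $(\mu,s)$, since the denominator has only a simple zero at $s_{\rm eq}$, where the numerator also vanishes. Therefore

$$\langle\gamma\lambda\nu\rangle\ge\langle\varphi R\rangle,\qquad\varphi=\gamma\,\max(\lambda,0)\,\chi_4J\,\Delta^*/s .$$

This $\varphi$ satisfies the conditions of Eq. (13), so the right side is $O(\mathcal E)$. Equation (8) follows.

If $\mathcal E\to0$, then $d\to0$ in $L^1$. The maximizer of $p$ is unique for $\mu\ne\mu_c$, so $|\Delta|^2\to s_{\rm eq}$ in measure. Equation (12) then gives the convergence of the coarse-grained densities, the ideal gas itself obeying the LDA as $\epsilon\to0$. This completes (i).

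The order of Eq. (8) is optimal for phase-separated solutions. On every radial ray leaving the center, $|\Delta|$ must pass through $E_*$. There $d\ge c$, and by Eq. (3) the passage takes a finite distance. Hence $\langle d\rangle\ge c\epsilon$.

To obtain (ii), note that $p(\mu_c,s_c)\ge p(\mu_c,s)$ for all $s$. For $\mu>\mu_c$ and $s\le s_c/2$, Eq. (6) then gives

$$d\ge p(\mu,s_c)-p(\mu,s)\ge c\lambda .$$

The integral of $\lambda$ over the missing ends of the core is at least $c\delta^3$, which proves Eq. (9). By Eq. (3), the set where $|\nabla\Delta|\le q$ contributes at most $C\sqrt q$ to $M$, and the integrand of $M$ is bounded. Once $\epsilon\ll\delta^3$, the gradient must therefore exceed a fixed $q(\delta)$ on a scaled volume of at least $c\delta^3$. An interface alone occupies a scaled volume of order $\epsilon$ and cannot do this.

For (iii), let $M_b$ be the part of $M$ that comes from $|t|<4b$. Repeat the argument above with $f=0$ and $\psi=\chi_2\chi_3\lambda$. All test functions now lie within this slab, so $\langle d\rangle_{|t|\le2b}\le C(M_b+\epsilon)$.

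Next take $\psi=0$ and a smooth odd $f$ equal to 1 for $t\ge2b$. Keep the exact density in Eq. (10), and apply Eq. (12) only on the support of $f'$. This gives

$$\langle tf\,(n_{\rm eq}-\tilde\rho)\rangle=\langle d\,f'\rangle+O(M_b+\epsilon)=O(M_b+\epsilon). \tag{24}$$

As $M_b+\epsilon\to0$, the coarse-grained density in the slab tends to its LDA value. We may then replace $tf$ by $|t|$, which proves (iii). Physically, the pressure at the waist supports the weight of everything beyond it. An FFLO region that replaces part of the core must carry the same load, so an axial density deficit in one place requires an excess in another.

It remains to verify (U) at unitarity, where scale invariance makes it depend only on $T/h$. For any fixed $E_*>h$, the function $K$ decreases on $E\ge E_*$ once $T$ is small. We need only show that $s_c$ stays above $h^2$ by a fixed margin.

As $T\to0$, $\partial_sp$ converges locally uniformly to its form with $K=\theta(E-h)/2E$. The bound $K\le1/2E$ makes it negative for large $s$ and for all $\mu\le0$, so $\mu_c\ge0$. At $T=0$, for $\mu\ge0$ and $s<h^2$, it equals, up to a positive factor and an $s$-independent subtraction,

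$$\int_h^\infty dE\,\frac{\sqrt{\mu+e}+\sqrt{\max(\mu-e,0)}}{e},\qquad e=\sqrt{E^2-s}.$$

The integrand decreases with $e$ and hence increases with $s$. Thus $p(\mu_c,s)$ is strictly convex on $[0,h^2]$. It vanishes at $s=0$ and is nowhere positive, so it has a negative slope at zero and no maximizer in $(0,h^2]$.

By Eq. (6), $\mu_c(T)\to\mu_c(0)$. At small $T$, the negative slope then keeps $s_c$ away from zero. Every limit point of $s_c$ is a positive maximizer at $T=0$ and so exceeds $h^2$. This proves (U).

A qualitative version of (i) needs no condition on the uniform gas. Take a compactly supported $f$ with $tf\ge0$, and $\psi=-tf\,\chi(v/v_0)$, where $\chi$ is nondecreasing, vanishes near zero and equals 1 beyond unity. Then $\nabla\cdot\mathbf X\le f'$, and $\mathbf X\cdot\nabla V$ is confined to $v\le v_0$. Equation (19) gives

$$\langle d\,f'\rangle\ge-Cv_0-C(v_0)\,\mathcal E .$$

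Let $\mathcal E\to0$ and then $v_0\to0$. The limiting integral of $d$ over a cross section is then nonincreasing in $|z|$. At any $T>0$, an unmodulated solution that follows the LDA in a slab at the waist therefore follows it everywhere. This step is a variant of the known relation between axial density and on-axis pressure [13].

We have not evaluated the constants, so our bounds do not contradict a calculation at a particular size, such as $N=5\times10^4$ and $\alpha=50$ in Ref. [5]. They do show that the pinning of a P-N interface cannot persist as $N/\alpha$ grows, however elongated the trap. Iterations for polarized gases converge slowly [17], and we suspect, without proof, that this contributes to the pinning seen numerically. The exact balance (10) and the sum rule (24) provide direct tests of such solutions.

In conclusion, within the class (3), a large trapped BdG superfluid with a gapped center either follows the LDA or is modulated over a finite fraction of its volume. The FFLO-like order of Ref. [5], favored there on energetic grounds, is thus necessary for a shortened core at every aspect ratio. Modulation here means variation of the gap on the Fermi scale. We have not shown that it is periodic or has aligned nodes, nor that P-SF states survive in the large-cloud limit. Within this theory, a finite deformation of a large unmodulated cloud requires a departure from chemical or thermal equilibrium, such as the one later identified in the Rice experiment [9].
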